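\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title{A short proof of Wang's theorem on $\tau$-tilting finite Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Wang's determination of the $\tau$-tilting finite Schur algebras, without mutations or machine computation. Finiteness is reduced to the Dynkin diagrams $D_5$ and $E_6$, and infiniteness to Steinberg's tensor product theorem.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\F$ of characteristic $p>0$, and all modules are finite-dimensional. A finite-dimensional algebra is \emph{$\tau$-tilting finite} if it has finitely many basic support $\tau$-tilting modules in the sense of Adachi, Iyama and Reiten \cite{AIR}. Demonet, Iyama and Jasso \cite{DIJ} showed that this amounts to having finitely many \emph{bricks}, that is, modules with endomorphism ring $\F$.

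Let $V=\F^n$, and let $S(n,r)=\End_{\F\mathfrak S_r}(V^{\otimes r})$ be the Schur algebra. We assume $n\geqslant 2$, as $S(1,r)=\F$. The representation type of $S(n,r)$ is known from the work of Erdmann \cite{Er} and Doty, Erdmann, Martin and Nakano \cite{DEMN}. Wang \cite{W} decided its $\tau$-tilting finiteness outside the list
\[
(\star)\quad
\left\{\begin{array}{lll}
p=2, & n=2, & r=8,17,19;\\
p=2, & n=3, & r=4;\\
p=2, & n\geqslant 5, & r=5;\\
p\geqslant 5, & n=2, & p^2\leqslant r<p^2+p.
\end{array}\right.
\]
Aoki and Wang \cite{AW} later settled $(\star)$, relying on \cite{W} for all other cases. Our aim is a short proof of Wang's theorem.

\begin{theorem}[\cite{W}]\label{main}
Suppose that $(p,n,r)$ is not in $(\star)$. Then $S(n,r)$ is $\tau$-tilting finite if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $r<2p$, or $n=2$ and $r<p^2$.
\item[(b)] $p=2$, $n=2$ and $r\in\{4,5,6,7,9,11,13,15\}$.
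\item[(c)] $p=2$, $n\in\{3,4\}$ and $r=5$.
\item[(d)] $p=3$, and either $n=2$, $r\in\{9,10,11\}$ or $n=3$, $r\in\{7,8\}$.
\end{enumerate}
\end{theorem}

The representation-finite cases are (a) together with $r=5,7$ in (b). The tame cases are (d) together with $r=4,9,11$ in (b); see \cite{Er,DEMN}, and \cite{W} for a correction concerning $r=11$. This gives the form in which the result is stated in \cite{W}.

\begin{corollary}
Every tame Schur algebra is $\tau$-tilting finite. Outside $(\star)$, a wild Schur algebra is $\tau$-tilting finite exactly when $p=2$ and $(n,r)$ is one of $(2,6)$, $(2,13)$, $(2,15)$, $(3,5)$, $(4,5)$.
\end{corollary}

(The introduction of the arXiv version of \cite{W} prints $(4,4)$ for the last pair. Its tables and proofs have $(4,5)$.)

In \cite{W}, finiteness is proved by enumerating the support $\tau$-tilting modules of six algebras, up to $136$ for each, partly by computer. Infiniteness is proved by finding the quivers of the algebras one at a time, many of them from the computer data of Carlson and Matthews. We replace both steps.

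For finiteness, the key point is that at most one $2$-cycle of the quiver acts nontrivially on a brick. Inserting one vertex then turns the brick into a brick over a preprojective algebra of Dynkin type (Proposition \ref{criterion}). As in \cite{W}, the input is the description of the blocks in \cite{Er,DEMN}. For infiniteness, we never determine a quiver. We produce the few arrows that are needed by tensoring elementary extensions with Frobenius twists. We do not treat $(\star)$, and we do not recover the numbers of support $\tau$-tilting modules found in \cite{W}.

Several ingredients are borrowed. The reductions of Section \ref{pre} are those of \cite{W}. Removing central elements is due to Eisele, Janssens and Raedschelders \cite{EJR}, and for the use of extended Dynkin subquivers see Adachi \cite{Ad}. Factoring a nilpotent operator through its image to obtain preprojective relations is a device of Kraft and Procesi \cite{KP} and Crawley-Boevey \cite{CB2}. The carries of Lemma \ref{carry} come from Doty's description of symmetric powers \cite{Do}.

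Section \ref{pre} collects the background. Section \ref{fin} proves the ``if'' part of Theorem \ref{main}, and Section \ref{inf} the ``only if'' part.

\section{Preliminaries}\label{pre}

\subsection{$\tau$-tilting theory}
We need only the following result.

\begin{proposition}[{\cite[Theorem 4.2]{DIJ}}]
A finite-dimensional algebra is $\tau$-tilting finite if and only if it has finitely many bricks up to isomorphism.
\end{proposition}

\subsection{The Schur algebra}
Our references are \cite{Gr} and \cite{Ja}. Put $G=\mathrm{GL}_n$, and let $D$ be the determinant module. The $S(n,r)$-modules are the polynomial $G$-modules of degree $r$, and they are closed under extensions among rational $G$-modules. The simple ones are the $L(\lambda)$, for partitions $\lambda$ of $r$ with at most $n$ parts.

The Weyl module $\Delta(\lambda)$ has top $L(\lambda)$, and its weight multiplicities are the Kostka numbers. If $L(\mu)$ occurs in its radical, then $\mu$ is strictly dominated by $\lambda$ and, by the linkage principle, has the same $p$-core.

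For simple $G$-modules, write $X\sim Y$ if $\Ext^1_G(X,Y)\neq0$. Contravariant duality fixes the simple modules, so this relation is symmetric. It is preserved by tensoring with $D$, and by
\begin{equation}\label{dual}
L(\lambda)\longmapsto L(\lambda)^*\otimes D^{\otimes k}=L(k-\lambda_n,\dots,k-\lambda_1).
\end{equation}
If $L(\mu)$ is a quotient of the radical of $\Delta(\lambda)$, then $L(\lambda)\sim L(\mu)$. Let $\Gamma(n,r)$ be the graph that $\sim$ defines on the simple $S(n,r)$-modules.

\subsection{Reduction theorems}

\begin{lemma}\label{mono}
If $S(n,r)$ is $\tau$-tilting infinite, then so are $S(n+1,r)$ and $S(n,r+n)$.
\end{lemma}
\begin{proof}
Fully faithful functors preserve bricks and their non-isomorphism. For $A=S(n+1,r)$ there is an idempotent $e$ with $eAe\cong S(n,r)$ \cite[\S6.5]{Gr}, and $Ae\otimes_{eAe}-$ is fully faithful. For $S(n,r+n)$, use $-\otimes D$.
\end{proof}

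\begin{lemma}\label{graph}
If $\Gamma(n,r)$ has a square, a $\widetilde D_4$ or a $\widetilde D_5$ as a subgraph, then $S(n,r)$ is $\tau$-tilting infinite.
\end{lemma}
\begin{proof}
Orient the subgraph so that each vertex is a source or a sink. This gives a subquiver $Q$ of the quiver of $S(n,r)$. Since $Q$ has no path of length two, $\F Q$ is a quotient of the basic algebra of $S(n,r)$. Since $Q$ is extended Dynkin, it has infinitely many indecomposable preprojective representations, and these are bricks.
\end{proof}

\section{$\tau$-tilting finite Schur algebras}\label{fin}

\subsection{A criterion}
The \emph{double} of a tree $T$ has arrows $i\to j$ and $j\to i$ for each edge. We write a path as its sequence of vertices and compose from left to right. Thus $iji$ is a \emph{$2$-cycle} at $i$. Given an orientation of $T$, the preprojective algebra $\Pi(T)$ is the path algebra of the double modulo the relations
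\[
\sum_{j:\ i\to j} iji=\sum_{j:\ j\to i} iji\qquad\text{for each vertex } i .
\]
The next lemma is a form of a theorem of Mizuno \cite{Mi}. We recall the short argument.

\begin{lemma}\label{pi}
If $T$ is a Dynkin diagram, then $\Pi(T)$ has finitely many bricks.
\end{lemma}
\begin{proof}
Let $q$ be the Tits form of $T$, which is positive definite. For a module $M$ of dimension vector $d$, Crawley-Boevey's formula \cite[Lemma 1]{CB1} reads
\[
\dim\Ext^1(M,M)=2\dim\End(M)-2q(d).
\]
If $M$ is a brick, this forces $q(d)=1$ and $\Ext^1(M,M)=0$. The first condition leaves finitely many $d$. The second makes the orbit of $M$ open in the module variety, and a variety has only finitely many open orbits.
\end{proof}

\begin{proposition}\label{criterion}
Let $u\neq w$ be neighbours of a vertex $v$ in a tree $T$. Let $T'$ be obtained by inserting a new vertex $t$ in the edge between $v$ and $w$, and assume that $T'$ is Dynkin. Then the double of $T$ has only finitely many bricks which are annihilated by $uvw$, by $wvu$, and by all $2$-cycles other than $vuv$.
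\end{proposition}
\begin{proof}
Let $M$ be such a brick. The operator
\[
z=vuv+vw+wv\quad\text{on } M_v\oplus M_w
\]
satisfies $z^2=vuvuv+vuvw+wvuv+vwv+wvw=0$.

We define a representation $M'$ of the double of $T'$. Keep all spaces of $M$ and all arrows except $vw$ and $wv$, and let $M'_t\subseteq M_v\oplus M_w$ be the image of $z$. The arrows $vt,wt$ act as the restrictions of $z$, and the arrows $tv,tw$ act as the two projections. Then
\[
vtv=vuv,\qquad wtw=0,\qquad tvt+twt=z|_{M'_t}=0 .
\]
All remaining $2$-cycles act as zero. Hence $M'$ is a $\Pi(T')$-module, for a fixed orientation containing $u\to v\to t\leftarrow w$.

The paths $vtw$ and $wtv$ act on $M'$ as $vw$ and $wv$ act on $M$. So $M'$ determines $M$, and each endomorphism of $M'$ restricts to one of $M$. This restriction is injective, because $M'_t$ is spanned by the images of $M_v$ and $M_w$. Thus $M'$ is a brick, and Lemma \ref{pi} applies.
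\end{proof}

\subsection{The blocks}
The \emph{line} is the tree $1-2-3-4$, and the \emph{star} is the tree with centre $0$ and leaves $1,2,3$. We define five algebras on their doubles. Each relation is imposed together with its reversal.
\[
\begin{array}{c|c|l}
\mathcal K_4&\text{line}&121=232=434=0,\quad 1234=0,\quad 2123=2343\\
\mathcal U_4&\text{line}&121=232=0,\quad 1234=0,\quad 323=343\\
\mathcal R_4&\text{line}&121=0,\quad 123=0,\quad 212=232,\quad 323=343\\
\mathcal H_4&\text{star}&101=202=0,\quad 102=103=0,\quad 030=010+020\\
\mathcal D_4&\text{star}&101=202=0,\quad 103=203=0,\quad 1020=0,\quad 020=030
\end{array}
\]
The following facts come from the determination of the representation type. We quote them, with the names of the algebras, as they are collected in \cite{W}.

\begin{proposition}\label{blocks}
\begin{enumerate}
\item[(1)] In case {\rm(a)}, $S(n,r)$ is representation-finite \cite{Er}.
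\item[(2)] For $p=2$, the basic algebra of $S(2,6)$ is $\mathcal K_4$ \cite[3.5]{DEMN}, and that of $S(3,5)$ is $\mathcal U_4\times\F$ \cite[Proposition 5.8]{Er}.
\item[(3)] For $p=3$, each block of $S(2,10)$, $S(2,11)$, $S(3,7)$ and $S(3,8)$ is representation-finite or Morita equivalent to $\mathcal R_4$, $\mathcal H_4$ or $\mathcal D_4$ \cite[Section 5]{DEMN}.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{five}
The five algebras above are $\tau$-tilting finite.
\end{lemma}
\begin{proof}
We claim that the elements in the second column below are central. By symmetry under reversal, it suffices to test the arrows $12,23,34$ of the line and $10,20,30$ of the star. Apart from tautologies, this requires only the identities in the third column, where $i\in\{1,2\}$. Each of them follows at once from the relations.
\[
\begin{array}{c|l|l|c}
&\text{central}&\text{identities}&vuv\\ \hline
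\mathcal K_4&212+343&1212=3434=0,\ \ 2123=2343&323\\
\mathcal U_4&343+434&2343=2323=0&212\\
\mathcal R_4&212+323+434&1212=0,\ \ 2123=2323,\ \ 3234=3434&212\\
\mathcal H_4&010,\ \ 030+303&i010=3010=0,\ \ i030=0&010\\
\mathcal D_4&030+303&i030=0&010
\end{array}
\]
A central element of the radical acts on a brick as a nilpotent endomorphism, hence as zero. The summands of each element above lie at different vertices, so each of them acts as zero too. Combining this with the relations, we see that a brick is annihilated by all six $2$-cycles, except possibly the one in the last column.

We now apply Proposition \ref{criterion}. For the star, take $w=3$. Then $uvw=103$ and its reversal vanish, and $T'$ has type $D_5$. For the line, attach a new leaf $w$ to $v$ and put $M_w=0$. Then $T'$ has type $E_6$.
\end{proof}

\begin{theorem}\label{finite}
In the cases {\rm(a)--(d)}, $S(n,r)$ is $\tau$-tilting finite.
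\end{theorem}
\begin{proof}
Proposition \ref{blocks} and Lemma \ref{five} cover (a) and the six Schur algebras named in parts (2) and (3). By Lemma \ref{mono}, only $S(2,15)$ and $S(4,5)$ for $p=2$ remain.

The $S(2,r)$-modules are the $\mathrm{SL}_2$-modules whose composition factors have highest weights in $\{r,r-2,\dots\}$. For $p=2$, tensoring the Frobenius twist with the Steinberg module $V$ is an equivalence from all $\mathrm{SL}_2$-modules to those with odd weights \cite[II.10.5]{Ja}. It sends $L(s)$ to $L(2s+1)$. So $S(2,2k+1)$ is Morita equivalent to $S(2,k)\times S(2,k-1)$. In particular $S(2,15)$ is Morita equivalent to $S(2,3)\times S(2,2)\times S(2,6)$, which is $\tau$-tilting finite.

The basic algebra of $S(n,r)$ is the endomorphism algebra of the sum of the Young modules $Y^\lambda$ with at most $n$ parts, and it decomposes according to $p$-cores. Passing from $S(3,5)$ to $S(4,5)$ adds only $Y^{(2,1^3)}$. This module and $Y^{(4,1)}$ lie in the block of $\F\mathfrak S_5$ with core $(2,1)$, which is Morita equivalent to $\F[x]/(x^2)$. So the factor $\mathcal U_4$ is unchanged, and the factor $\F$ becomes the Auslander algebra of $\F[x]/(x^2)$. The latter is a Nakayama algebra, hence representation-finite.
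\end{proof}

\section{$\tau$-tilting infinite Schur algebras}\label{inf}

\subsection{Extensions between simple modules}
Let $G_1$ be the Frobenius kernel of $G$, and let $M^{(i)}$ be the $i$-th Frobenius twist of $M$. We call $L(\lambda)$ \emph{restricted} if $\lambda_i-\lambda_{i+1}<p$ for all $i<n$. Restricted modules are simple over $G_1$, and two of them are isomorphic over $G_1$ only if their highest weights are congruent modulo $p$. By Steinberg's theorem, $L(\lambda)\otimes L(\mu)^{(1)}=L(\lambda+p\mu)$ whenever $L(\lambda)$ is restricted. See \cite[II.3]{Ja} for these facts. The next lemma is a standard consequence; compare \cite[II.10.17]{Ja}.

\begin{lemma}\label{st}
Let $L,L'$ be restricted and not isomorphic over $G_1$, and let $A,B,W$ be simple $G$-modules.
\begin{enumerate}
\item[(1)] If $A\sim B$, then $L\otimes A^{(1)}\sim L\otimes B^{(1)}$.
\item[(2)] If $L\otimes W^{(1)}\sim L'$ and $A$ is a quotient of $W\otimes B$, then $L\otimes A^{(1)}\sim L'\otimes B^{(1)}$.
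\end{enumerate}
\end{lemma}
\begin{proof}
We use the five-term exact sequence for the normal subgroup $G_1$, with $G/G_1\cong G$. As $\End_{G_1}(L)=\F$, it embeds $\Ext^1_G(A,B)$ in $\Ext^1_G(L\otimes A^{(1)},L\otimes B^{(1)})$. This proves (1).

As $\Hom_{G_1}(L,L')=0$, it also gives
\[
\Ext^1_G(L\otimes A^{(1)},L'\otimes B^{(1)})\cong\Hom_G(A^{(1)},H\otimes B^{(1)}),
\qquad H=\Ext^1_{G_1}(L,L').
\]
Applied to the pair $(W,\F)$, this shows that $W^{(1)}$ embeds in $H$. By contravariant duality, $A$ embeds in $W\otimes B$. Hence $A^{(1)}$ embeds in $H\otimes B^{(1)}$, which proves (2).
\end{proof}

Let $R=\F[x_1,\dots,x_n]$ be the symmetric algebra of $V$, and put $I=(x_1^p,\dots,x_n^p)$ and $N=n(p-1)$. For $0\leqslant a\leqslant N$, let $E^a$ be the degree $a$ part of $R/I$. Its monomials have distinct weights, and the operators $x_i\partial_j$ lead from any one of them to any other. So $E^a$ is simple. Its highest weight has the form $(p-1,\dots,p-1,s,0,\dots,0)$ with $0\leqslant s<p$. Therefore the modules
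\[
[a_0,a_1,a_2,\dots]:=E^{a_0}\otimes (E^{a_1})^{(1)}\otimes (E^{a_2})^{(2)}\otimes\cdots
\qquad(0\leqslant a_i\leqslant N)
\]
are simple, of degree $\sum a_ip^i$, and pairwise non-isomorphic. Trailing zeros are omitted.

\begin{lemma}\label{carry}
\begin{enumerate}
\item[(1)] Let $0\leqslant a\leqslant N-p$, and let $A,B$ be simple with $A$ a quotient of $V\otimes B$. Then $E^a\otimes A^{(1)}\sim E^{a+p}\otimes B^{(1)}$.
\item[(2)] We have $[\dots,a_i,a_{i+1},\dots]\sim[\dots,a_i+p,a_{i+1}-1,\dots]$ whenever all entries lie between $0$ and $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The degree $a+p$ part of $R/I^2$ has the submodule $(I/I^2)_{a+p}\cong E^a\otimes V^{(1)}$, with quotient $E^{a+p}$. By weights, a complement would have to be the span of the monomials with all exponents less than $p$. This span is not stable: it contains a monomial $x_1^{p-1}x_2^{b}\cdots$ with $0<b<p$, which $x_1\partial_2$ sends to a nonzero element of $I/I^2$. Hence $E^a\otimes V^{(1)}\sim E^{a+p}$, and Lemma \ref{st}(2) gives (1).

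Multiplication maps $V\otimes E^{b-1}$ onto $E^b$, so (1) gives (2) for $i=0$. The general case follows from Lemma \ref{st}(1).
\end{proof}

We call the edges in (2) \emph{carries}. If $p+1\leqslant N$ and $a\in\{0,1\}$, carries give the square
\begin{equation}\label{square}
[a,1,1]\sim[a+p,0,1]\sim[a+p,p]\sim[a,p+1]\sim[a,1,1]
\end{equation}
in $\Gamma(n,p^2+p+a)$. In the next two subsections we exhibit the subgraphs required by Lemma \ref{graph}.

\subsection{The characteristic $p=2$}
Here $E^a=\Lambda^aV$ and $N=n$.

\begin{proposition}\label{two}
Let $p=2$. Then $S(2,10)$, $S(2,21)$, $S(3,6)$, $S(3,7)$, $S(3,8)$ and $S(4,4)$ are $\tau$-tilting infinite.
\end{proposition}
\begin{proof}
For $S(2,10)$, carries give the square
\[
[0,1,0,1]\sim[2,0,0,1]\sim[2,0,2]\sim[0,1,2]\sim[0,1,0,1].
\]
Putting a $1$ in front of each sequence gives a square for $S(2,21)$. For $S(3,6)$ and $S(3,7)$, use \eqref{square}.

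For $S(3,8)$, we first find four neighbours of $[3,2]=L(3,3,1)$ in degree $7$. A carry gives $[3,0,1]=L(5,1,1)$. The carry $[0,2]\sim[2,1]$, tensored with $D$, gives $L(4,2,1)$. The module $V\otimes E^2\cong D\otimes(\F\oplus\mathfrak{sl}_3)$ has quotients $L(1,1,1)$ and $L(2,1)$, so Lemma \ref{carry}(1) with $a=1$ gives $L(3,2,2)$ and $L(5,2)$. All parts are at most $5$. Hence \eqref{dual} with $k=5$ sends this $\widetilde D_4$ into $\Gamma(3,8)$.

For $S(4,4)$, the carries $[0,2]\sim[2,1]\sim[4]$ read $L(2,2)\sim L(3,1)\sim L(1^4)$. The radical of $\Delta(2,1,1)\cong D\otimes\mathfrak{sl}_4$ can involve only $L(1^4)=D$, which has no self-extensions. So it is the line given by the scalar matrices. Thus $L(1^4)\sim L(2,1,1)$ and $\dim L(2,1,1)=14$. Next, $\Delta(2,2)$ has dimension $20$ and its top $(\Lambda^2V)^{(1)}$ has dimension $6$. Its radical therefore has dimension $14$ and highest weight $(2,1,1)$, so it equals $L(2,1,1)$. The edge $L(2,1,1)\sim L(2,2)$ closes a square.
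\end{proof}

\subsection{The characteristic $p\geqslant3$}

\begin{proposition}\label{odd}
Let $p\geqslant 3$. The following algebras are $\tau$-tilting infinite:
\begin{enumerate}
\item[(1)] $S(2,p^2+p)$ and $S(2,p^2+p+1)$;
\item[(2)] $S(3,2p+c)$ for $0\leqslant c\leqslant p-3$, and $S(4,2p+c)$ for $p=3$, $c=1,2$;
\item[(3)] $S(3,10)$ and $S(3,11)$ for $p=3$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Since $p+1\leqslant 2(p-1)$, we may use \eqref{square}.

(2) In all cases $2p+c\leqslant N$. Write $E^{p+c}=L(\lambda)$. If $n=3$, then $\lambda=(p-1,c+1)$, and the weight $(p-2,c+1,1)$ has multiplicity two in $\Delta(\lambda)$. If $n=4$, then $\lambda$ is $(2,2)$ or $(2,2,1)$, and the same holds for the weight $(1^4)$ or $(2,1^3)$ respectively.

The weight spaces of $E^{p+c}$ are one-dimensional, so $\Delta(\lambda)$ is not simple. Hence $L(\lambda)\sim L(\mu)$ for some $\mu$ strictly dominated by $\lambda$. All parts of $\lambda$, and so of $\mu$, are less than $p$. Thus $L(\mu)$ is restricted and not isomorphic to $L(\lambda)$ over $G_1$. Now $E^{p+c}\otimes V^{(1)}$ has the neighbours
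\[
E^{2p+c},\qquad E^c\otimes(E^2)^{(1)},\qquad E^c\otimes(\Lambda^2V)^{(1)},\qquad L(\mu)\otimes V^{(1)}.
\]
The first three come from Lemma \ref{carry}, and the last from Lemma \ref{st}(2) with $W=\F$. They are distinct by Steinberg's theorem, so we have a $\widetilde D_4$.

(3) Let $(L,L')$ be either $(V,L(2,2))$ or $(\Lambda^2V,L(3,2))$. We claim that $L\otimes V^{(1)}\sim L'$. For the first pair, this is the carry $[1,1]\sim[4]$. For the second, $\Lambda^2V\otimes V^{(1)}=L(4,1)$ has dimension $9$, whereas $\Delta(4,1)$ has dimension $24$. Among the smaller partitions $(3,2)$, $(3,1,1)$, $(2,2,1)$, only $(3,2)$ has the same $3$-core as $(4,1)$. The claim follows. In both pairs, $L$ and $L'$ are restricted and their highest weights are not congruent modulo $3$.

The proof of (2) with $c=0$ gives $E^3\sim D$, and a carry gives $[0,1]\sim E^3$. Moreover $E^3$ is a quotient of $V\otimes E^2$, and $D$ is a quotient of $V\otimes\Lambda^2V$. Put $X=L\otimes D^{(1)}$ and $Y=L\otimes (E^3)^{(1)}$. Lemma \ref{st} yields
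\[
X\sim Y,\qquad Y\sim L\otimes V^{(2)},\qquad Y\sim L'\otimes(E^2)^{(1)},\qquad X\sim L'\otimes(\Lambda^2V)^{(1)}.
\]
In terms of highest weights, these edges are as follows.
\[
\begin{array}{c|c|c|c|c}
r&X&Y&\text{further neighbours of }Y&\text{further neighbour of }X\\ \hline
10&(4,3,3)&(7,3)&(10),\ (8,2)&(5,5)\\
11&(4,4,3)&(7,4)&(10,1),\ (9,2)&(6,5)
\end{array}
\]
The map \eqref{dual} with $k=7$ exchanges the two modules $X$. Applied to the last column, it gives $L(4,4,3)\sim L(7,2,2)$ and $L(4,3,3)\sim L(7,2,1)$. This completes a $\widetilde D_5$ in each of $\Gamma(3,10)$ and $\Gamma(3,11)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The ``if'' part is Theorem \ref{finite}. Conversely, a triple $(p,n,r)$ which is in neither $(\star)$ nor (a)--(d) satisfies one of the following.
\begin{itemize}
\item $p=2$, $n=2$, and $r\geqslant10$ is even or $r\geqslant21$ is odd.
\item $p=2$, and either $n\geqslant3$, $r\geqslant6$ or $n\geqslant4$, $r=4$.
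\item $p\geqslant3$, $n=2$ and $r\geqslant p^2+p$.
\item $p=3$, and either $n\geqslant3$, $r\in\{6,10,11\}+3\mathbb Z_{\geqslant0}$ or $n\geqslant4$, $r\in\{7,8\}$.
\item $p\geqslant5$, $n\geqslant3$ and $r\geqslant2p$.
\end{itemize}
Each of these is reached from an algebra in Proposition \ref{two} or Proposition \ref{odd} by repeated use of Lemma \ref{mono}. Hence $S(n,r)$ is $\tau$-tilting infinite. \qed

\end{document}
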